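\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mdefinition}[theorem]{Main Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\oo}{{\omega_1}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\begin{document}

\title[Guided spaces]{Guided spaces: squares of $Q$-spaces and Lindel\"of $Q$-spaces}
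\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $Q$-space is a space all of whose subsets are $G_\delta$. We adapt the
method of Juh\'asz, Soukup and Szentmikl\'ossy, in which an independent
family of partitions is corrected along a list of all subsets, to build
$Q$-spaces whose neighbourhoods stay under the control of the original
family.

This gives, in ZFC, a paracompact $Q$-space whose square is not even a
$\Delta$-space. So the question of K\k{a}kol and Leiderman whether
$\Delta$-spaces are closed under finite products has a negative answer
with no additional axioms. The method also gives an uncountable regular
Lindel\"of $Q$-space in $L$. We complement this with a model of CH in
which every Lindel\"of $Q$-space is countable, which settles the problem
whether there is a ZFC example.
\end{abstract}

\maketitle

\section{Introduction}

A topological space is a {\em $Q$-space} if each of its subsets is a
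$G_\delta$, or equivalently an $F_\sigma$. The trivial examples are the
countable unions of closed discrete subspaces. Uncountable sets of reals
with this property, the {\em $Q$-sets}, exist under MA$+\neg$CH and do not
exist if $2^\omega<2^{\oo}$. Balogh \cite{B1} constructed in ZFC a regular
$Q$-space that is not $\sigma$-discrete, and in \cite{B2} a paracompact one.

A space is a {\em $\Delta$-space} if for every decreasing sequence
$\la D_n:n<\omega\ra$ of subsets with empty intersection there are open
sets $W_n\supset D_n$ with empty intersection. This weakening of the
previous notion was first considered for sets of reals, see \cite{Re} and
\cite{Kn}. Interest in the general case comes from a theorem of K\k{a}kol
and Leiderman \cite{KL1}: a Tychonoff space $X$ is a $\Delta$-space iff the
locally convex space $C_p(X)$ is distinguished.

We deal with two problems about these classes. The first comes from
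\cite{KL2}: is the product of two $\Delta$-spaces a $\Delta$-space? The
counterexamples we know of exist only in forcing extensions. Theorem
\ref{tm:square} gives one in ZFC, and it is the square of a paracompact
$Q$-space.

The second was studied by Memarpanahi and Szeptycki \cite{MS} and is
Problem 4.1 of Ivanyos and Sz\'ekely \cite{IS}: is there, in ZFC, an
uncountable regular Lindel\"of $Q$-space? Theorem \ref{tm:L} produces such
a space in $L$, where there are no $Q$-sets. Theorem \ref{tm:none} shows
that there need not be one. Thus its existence is independent of ZFC$+$CH.

Our examples are built by the method that Juh\'asz, Soukup and
Szentmikl\'ossy \cite{JSS} devised for their $\mathcal D$-forced spaces.
They start with $2^\kappa$ independent partitions of $\kappa$ and run
through all subsets of $\kappa$. When a set has to become closed discrete,
they alter some unused partitions for that purpose, and they do so gently
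enough that the dense sets of the final space can still be described. We
also spend an unused partition on each set, but only to make the set an
$F_\sigma$. What can be described at the end is then the neighbourhoods of
the points. Spaces admitting this description will be called {\em guided}.

Section 2 contains the definition and three consequences of it. In section
3 we prove that every family of $2^\kappa$ partitions of $\kappa$ guides a
normal $Q$-space. Sections 4 and 5 apply this to two different families.
Two further ingredients are taken from Balogh \cite{B1,B2}: adding
refinements of open covers during the recursion, and reflecting a
neighbourhood into a countable elementary submodel. The two non-existence
theorems at the end of section 5 are proved by other means.

We finish the introduction with notation and some simple observations. Our
set theory follows \cite{Ku}. In particular, $\Fn(I,J)$ is the set of
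finite partial functions from $I$ to $J$, and $\cc=2^\omega$. No separation
axiom is assumed unless it is mentioned. Subspaces of $Q$-spaces and of
$\Delta$-spaces are clearly of the same kind.

\begin{fact}\label{f:basic}
\begin{enumerate}[(i)]
\item $X$ is a $\Delta$-space iff for every $h:X\to\omega$ there are
closed sets $F_n$, $n<\omega$, covering $X$ such that $h<n$ on $F_n$.
\item Every $Q$-space is a $\Delta$-space.
\item Every Lindel\"of $Q$-space is hereditarily Lindel\"of.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), pass to complements. Given $h$, use $D_n=\{x:h(x)\ge n\}$. Given
$\la D_n:n<\omega\ra$, use $h(x)=\min\{n:x\notin D_n\}$. For (ii), write
$h^{-1}(m)=\bigcup_kF_{m,k}$ with $F_{m,k}$ closed, and put
$F_n=\bigcup_{m,k<n}F_{m,k}$. Finally, (iii) holds because $F_\sigma$
subsets of Lindel\"of spaces are Lindel\"of.
\end{proof}

\section{Guided spaces}

In this section $X$ is a set, $\mu$ and $\lambda$ are infinite cardinals,
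and $\G=\la g_\xi:\xi<\lambda\ra$ is a family of functions from $X$ to
$\mu$. We think of these functions as partitions of $X$. For a partial
function $s$ from $\lambda$ to $\mu$ we put
$$\G[s]=\{x\in X: g_\xi(x)=s(\xi)\text{ for all }\xi\in\dom s\}.$$
The family $\G$ is {\em independent} if $\G[s]\ne\emptyset$ for every
finite $s$.

\begin{definition}
Let $\F=\la f_\xi:\xi<\lambda\ra$ be a second family of functions with
domain $X$. For $x\in X$ and $s\in\Fn(\lambda,\mu)$, the {\em cell}
$N(x,s)$ is the set of all $y\in X$ such that for each $\xi\in\dom s$
$$g_\xi(y)=s(\xi)\quad\text{ or }\quad f_\xi(y)=f_\xi(x).$$
\end{definition}

So at each coordinate a point $y$ may either take the value prescribed by
$s$ or imitate $x$, and it may choose differently at different
coordinates. The next statement is immediate.

\begin{fact}\label{f:cell}
We have $\{x\}\cup\G[s]\subset N(x,s)$. If $s\subset t$ then
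$N(x,t)\subset N(x,s)$.
\end{fact}

\begin{mdefinition}
A topology on $X$ is {\em $(\G,\F)$-guided} if every neighbourhood of every
point $x$ includes a cell of the form $N(x,s)$.
\end{mdefinition}

Cells are not required to be open. Their role is to show that open sets
are large, and the following lemmas do this in three ways.

\begin{lemma}\label{lm:ccc}
If $\mu=\omega$ and $\G$ is independent then every $(\G,\F)$-guided
topology is ccc.
\end{lemma}

\begin{proof}
By fact \ref{f:cell}, every non-empty open set includes some $\G[s]$ with
$s\in\Fn(\lambda,\omega)$. Any $\oo$-sequence of such functions has two
compatible terms $s$ and $t$, and then
$\G[s]\cap\G[t]=\G[s\cup t]\neq\emptyset$.
\end{proof}

The next definition is a version of the HFC property of Hajnal and
Juh\'asz, and the lemma after it adapts their proof that HFC spaces are
hereditarily Lindel\"of, see \cite{HJ} and \cite{J}.

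\begin{definition}
Let $X=\oo$ and $\mu=\omega$. We call $\G$ an {\em HFC family} if
$\oo\setminus\bigcup_{k<\omega}\G[s_k]$ is countable whenever the functions
$s_k\in\Fn(\lambda,\omega)$, $k<\omega$, have pairwise disjoint domains.
\end{definition}

\begin{lemma}\label{lm:hl}
If $\G$ is an HFC family and every $f_\xi$ has countable range then every
$(\G,\F)$-guided topology is hereditarily Lindel\"of.
\end{lemma}

\begin{proof}
Otherwise there are points $x_\alpha$ and open sets
$U_\alpha\ni x_\alpha$, for $\alpha<\oo$, such that
$x_\beta\notin U_\alpha$ whenever $\alpha<\beta$. Choose $s_\alpha$ with
$N(x_\alpha,s_\alpha)\subset U_\alpha$. After thinning out, the domains of
the $s_\alpha$ form a $\Delta$-system with root $r$, and for $\xi\in r$ the
value $f_\xi(x_\alpha)$ does not depend on $\alpha$.

Let $t_k=s_k\restr(\dom s_k\setminus r)$ for $k<\omega$. The points
$x_\beta$ are distinct and $\G$ is an HFC family, so $x_\beta\in\G[t_k]$
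for some $k<\omega\le\beta$. This point imitates $x_k$ on $r$ and takes the
prescribed values on the rest of $\dom s_k$. Hence
$x_\beta\in N(x_k,s_k)\subset U_k$, a contradiction.
\end{proof}

The last lemma of the section is designed for squares. Let $M$ be a
countable elementary submodel of a large enough $H(\theta)$, with
$\lambda,\mu,\G,\F\in M$.

\begin{definition}
A pair of functions $\varepsilon_0,\varepsilon_1:\lambda\cap M\to\mu\cap M$
is {\em $M$-generic} if the following holds. Whenever
$\la\la s_k,t_k\ra:k<\omega\ra\in M$ is a sequence of pairs from
$\Fn(\lambda,\mu)$ such that the sets $\dom s_k=\dom t_k$ are pairwise
disjoint, there is $k$ with $s_k\subset\varepsilon_0$ and
$t_k\subset\varepsilon_1$.
\end{definition}

Such pairs exist. There are only countably many sequences to consider, and
we treat them one at a time. At each step $\varepsilon_0$ and
$\varepsilon_1$ have been defined on a finite set, which misses $\dom s_k$
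for some $k$. We extend them by $s_k$ and $t_k$, which are finite subsets
of $M$. At the end we give the value $0$ to the remaining arguments.

\begin{lemma}\label{lm:refl}
Let $\varepsilon_0,\varepsilon_1$ be an $M$-generic pair. Assume that
$$\la\la x_z,y_z,s_z,t_z\ra:z\in Z\ra\in M,$$
where $x_z,y_z\in X$, $s_z,t_z\in\Fn(\lambda,\mu)$ and
$\dom s_z=\dom t_z=a_z$. Let $w\in Z$ and $r=a_w\cap M$, and assume that
$f_\xi(x_w),f_\xi(y_w)\in M$ for all $\xi\in r$. Then there is
$z\in Z\cap M$ such that
\begin{enumerate}[(i)]
\item $N(x_z,s_z)$ contains every $x\in\G[\varepsilon_0]$ with
$f_\xi(x)=f_\xi(x_w)$ for all $\xi\in r$,
\item $N(y_z,t_z)$ contains every $y\in\G[\varepsilon_1]$ with
$f_\xi(y)=f_\xi(y_w)$ for all $\xi\in r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z'$ be the set of those $z\in Z$ for which $r\subset a_z$ and
$$f_\xi(x_z)=f_\xi(x_w),\quad f_\xi(y_z)=f_\xi(y_w)\quad
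\text{for all }\xi\in r.$$
Then $w\in Z'$. Moreover $Z'\in M$, since it is defined from finitely many
elements of $M$.

For every finite $c\subset\lambda$ there is $z\in Z'$ such that
$a_z\setminus r$ misses $c$. Indeed, if $c\in M$ then $c\subset M$ and
$z=w$ works, and the general case follows by elementarity. So there is a
sequence $\la z_k:k<\omega\ra$ in $Z'$, possibly with repetitions, for
which the sets $a_{z_k}\setminus r$ are pairwise disjoint. We may take this
sequence in $M$.

By genericity, for one of its terms $z$ we have
$s_z\restr(a_z\setminus r)\subset\varepsilon_0$ and
$t_z\restr(a_z\setminus r)\subset\varepsilon_1$. If $x$ is as in (i) then
$f_\xi(x)=f_\xi(x_z)$ for $\xi\in r$, and $g_\xi(x)=s_z(\xi)$ for
$\xi\in a_z\setminus r$. Thus $x\in N(x_z,s_z)$. The proof of (ii) is the
same.
\end{proof}

\section{The Main Theorem}

It may seem that a guided topology has too few open sets to make every
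subset a $G_\delta$. We now show that $2^\kappa$ partitions of $\kappa$
always leave enough room, whatever they are.

Let $E$ denote the countable set of eventually constant sequences in the
Cantor set ${}^\omega2$. The function $b$ below provides each point with a
countable supply of spare values. It and condition (4) are needed only for
the paracompact example.

\begin{mtheorem}\label{tm:main}
Let $\omega\le\mu\le\kappa$ and $\lambda=2^\kappa$. Assume that we are
given a family $\G=\la g_\xi:\xi<\lambda\ra$ of functions from $\kappa$ to
$\mu$, and a function $b:\kappa\to[\mu]^{\le\omega}$. Then there are a
family $\F=\la f_\xi:\xi<\lambda\ra$ and a zero-dimensional $T_2$ space $X$
with underlying set $\kappa$ such that:
\begin{enumerate}[(1)]
\item $X$ is $(\G,\F)$-guided;
\item $X$ is a $Q$-space;
\item every open cover of $X$ of size at most $\mu$ has a disjoint open
refinement, so $X$ is normal, and it is paracompact if $\mu=\kappa$;
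\item for each $\xi<\lambda$, either $f_\xi:\kappa\to E$, or
$f_\xi:\kappa\to\mu$ and there are sets $U^\xi_i\subset\kappa$, $i<\mu$,
with the following two properties:
\begin{enumerate}[(a)]
\item for every $x$ there are $i<\mu$ and $s\in\Fn(\xi,\mu)$ with
$N(x,s)\subset U^\xi_i$;
\item if $x\in U^\xi_i$ for some $i\in b(x)$ then
$f_\xi(x)\in b(x)\cup\{g_\xi(x)\}$.
\end{enumerate}
\end{enumerate}
\end{mtheorem}

\begin{proof}
We have tasks of two kinds: subsets of $\kappa$, and covers of $\kappa$
indexed by $\mu$. There are $\lambda$ tasks altogether. List them in a
sequence of length $\lambda$ in which each occurs cofinally often. Also fix
a map $\sigma$ of $\mu$ onto the set of finite 0-1 sequences.

We define $f_\xi$ by recursion on $\xi<\lambda$. It will map $\kappa$
either into the Cantor set or into the discrete space $\mu$. For
$\zeta\le\lambda$, let $\tau_\zeta$ be the coarsest topology on $\kappa$
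that makes all $f_\xi$ with $\xi<\zeta$ continuous.

\smallskip
\noindent{\bf Case 1.} {\em The $\xi$th task is a set $A\subset\kappa$.}

We put
$$f_\xi(x)=\begin{cases}
\sigma(g_\xi(x))^\frown\la1,1,1,\dots\ra&\text{if }x\in A,\\
\sigma(g_\xi(x))^\frown\la0,0,0,\dots\ra&\text{if }x\notin A.
\end{cases}$$

\noindent{\bf Case 2.} {\em The $\xi$th task is a cover
$\la U^\xi_i:i<\mu\ra$ by members of $\tau_\xi$.}

We let $f_\xi(x)$ be an index $i$ with $x\in U^\xi_i$. If $i=g_\xi(x)$ is
such an index then we take it. If not, we take one from $b(x)$ when this is
possible, and any one otherwise.

\smallskip
If the $\xi$th task is a cover with a member outside $\tau_\xi$ then we
proceed as in case 1 with $A=\emptyset$. This completes the recursion, and
we put $X=\la\kappa,\tau_\lambda\ra$. Clearly $X$ is zero-dimensional.

In case 1, the set $A$ is the preimage under $f_\xi$ of the countable set
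of sequences that are eventually $1$. Hence $A$ is an $F_\sigma$, and (2)
holds. If $A=\{x\}$ then $f_\xi$ separates $x$ from all other points, so
$X$ is $T_2$.

Every open subset of $X$ is the union of at most $\kappa$ basic open sets,
each involving finitely many $f_\xi$. As $\cf(\lambda)>\kappa$, an open
cover indexed by $\mu$ is contained in $\tau_\xi$ for all large enough
$\xi<\lambda$. So it is treated in case 2 at some step $\xi$, and the
fibres of $f_\xi$ form a disjoint open refinement of it. This proves (3).

Condition (4b) holds by construction. Both (1) and (4a) follow from the
next claim.

\begin{claim}
If $\zeta\le\lambda$ and $x\in U\in\tau_\zeta$ then $N(x,s)\subset U$ for
some $s\in\Fn(\zeta,\mu)$.
\end{claim}

We use induction on $\zeta$. For $\zeta=0$ we have $U=\kappa$, and
$s=\emptyset$ works. If $\zeta$ is a limit ordinal then $U$ includes a
neighbourhood of $x$ from an earlier $\tau_\xi$. So let $\zeta=\xi+1$. We
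may assume that $U=V\cap f_\xi^{-1}(W)$, where $x\in V\in\tau_\xi$ and $W$
is a basic neighbourhood of $f_\xi(x)$.

Suppose that $f_\xi$ was defined as in case 1. Then $W$ consists of all
extensions of a finite sequence, say of $\sigma(j)$. Choose
$s'\in\Fn(\xi,\mu)$ with $N(x,s')\subset V$, and let
$s=s'\cup\{\la\xi,j\ra\}$. If $y\in N(x,s)$ then $y\in V$. Moreover, either
$f_\xi(y)=f_\xi(x)$, or $g_\xi(y)=j$ and then $f_\xi(y)$ extends
$\sigma(j)$. In both cases $f_\xi(y)\in W$.

Suppose that $f_\xi$ was defined in case 2. Then we may take $W=\{i\}$,
where $i=f_\xi(x)$. We have $x\in V\cap U^\xi_i\in\tau_\xi$, so there is
$s'\in\Fn(\xi,\mu)$ with $N(x,s')\subset V\cap U^\xi_i$. Let
$s=s'\cup\{\la\xi,i\ra\}$ and $y\in N(x,s)$. Then $y\in V\cap U^\xi_i$.
Either $f_\xi(y)=f_\xi(x)=i$, or $g_\xi(y)=i$. In the latter case
$f_\xi(y)=i$ as well, because $y\in U^\xi_i$. This proves the claim and the
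theorem.
\end{proof}

\section{Applications to products}

K\k{a}kol and Leiderman showed in \cite{KL2} that $\Delta$-spaces are
preserved by countable unions of closed subspaces, and hence by products
with countable spaces. They left the following question open: {\em Is the
product of two $\Delta$-spaces a $\Delta$-space?}

For sets of reals, Brendle \cite{Br} forced a $Q$-set whose square is not a
$Q$-set. Carvalho and Rodrigues \cite{CR} obtained a consistent $Q$-set
whose square is not a $\Delta$-space. (We quote the latter result from
memory, and nothing below depends on it.) These examples cannot be
reproduced in ZFC, since $Q$-sets need not exist.

For our example we feed theorem \ref{tm:main} with the following
well-known family.

\begin{fact}[Engelking and Kar\l owicz, \cite{EK}]\label{f:ek}
If $\kappa=\kappa^\omega$ is infinite then there is a family $\mathbb H$ of
$2^\kappa$ functions from $\kappa$ to $\kappa$ such that
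$|\mathbb H[s]|=\kappa$ for every countable partial function $s$ from
$2^\kappa$ to $\kappa$.
\end{fact}

\begin{theorem}\label{tm:square}
Let $\kappa=\kappa^\omega>\cc$, for instance $\kappa=\cc^+$. Then there is
a zero-dimensional, paracompact, $T_2$ $Q$-space $X$ of cardinality
$\kappa$ such that $X\times X$ is not a $\Delta$-space. There is also such
a space with ``normal and ccc'' in place of ``paracompact''.
\end{theorem}

\begin{proof}
Let $\lambda=2^\kappa$. Take $\mu=\kappa$ for the first space and
$\mu=\omega$ for the second. Let $\Sigma$ be the set of one-to-one
$\omega$-sequences in $\kappa$. Each of the sets $\mu$,
$[\mu]^{\le\omega}$ and $\Sigma$ has cardinality at most $\kappa$. We set
aside two of the functions given by fact \ref{f:ek}, and compose all the
functions with suitable surjections. This gives a family
$\G=\la g_\xi:\xi<\lambda\ra$ of functions from $\kappa$ to $\mu$, and maps
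$b:\kappa\to[\mu]^{\le\omega}$ and $p:\kappa\to\Sigma$, such that
\begin{equation}\tag{$\dag$}
\bigl|\{x\in\G[\varepsilon]:b(x)=B\text{ and }p(x)=u\}\bigr|=\kappa
\end{equation}
for all countable partial functions $\varepsilon$ from $\lambda$ to $\mu$,
all $B\in[\mu]^{\le\omega}$ and all $u\in\Sigma$.

Apply theorem \ref{tm:main} to $\G$ and $b$ to get $\F$ and $X$. Then $X$
is a normal, zero-dimensional, $T_2$ $Q$-space. It is paracompact if
$\mu=\kappa$, and by lemma \ref{lm:ccc} it is ccc if $\mu=\omega$.

Write $x_{n,y}=p(y)(n)$ and put
$$D_n=\{\la x_{k,y},y\ra:y\in\kappa,\ n\le k<\omega\}.$$
These sets decrease. Their intersection is empty because each $p(y)$ is
one-to-one. Let $W_n\supset D_n$ be open in $X\times X$ for $n<\omega$. We
shall find a point that belongs to every $W_n$.

As $X$ is guided, for all $n$ and $y$ there are
$s_{n,y},t_{n,y}\in\Fn(\lambda,\mu)$ such that
\begin{equation}\tag{$*$}
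N(x_{n,y},s_{n,y})\times N(y,t_{n,y})\subset W_n.
\end{equation}
By fact \ref{f:cell} we may assume that $\dom s_{n,y}=\dom t_{n,y}$.

Let $M$ be a countable elementary submodel of a large $H(\theta)$. We
require it to contain $\kappa$, $\lambda$, $\mu$, $\G$, $\F$ and $p$, the
map $\la n,y\ra\mapsto\la s_{n,y},t_{n,y}\ra$, and the map
$\la\xi,i\ra\mapsto U^\xi_i$ from \ref{tm:main}(4). Put $I=\lambda\cap M$
and $B=\mu\cap M$, and fix an $M$-generic pair
$\varepsilon_0,\varepsilon_1:I\to B$. By $(\dag)$, both of the sets
$$C_j=\{x\in\G[\varepsilon_j]:b(x)=B\},\qquad j<2,$$
have cardinality $\kappa$.

\begin{claim}\label{cl:inM}
If $x\in C_0\cup C_1$ then $f_\xi(x)\in M$ for all $\xi\in I$.
\end{claim}

\begin{proof}
Fix $x$ and use induction on $\xi\in I$. If $f_\xi$ maps into $E$ then we
are done, as $E\subset M$. Otherwise, by \ref{tm:main}(4a) and
elementarity, $M$ contains a sequence $\la\la i_z,s_z\ra:z\in\kappa\ra$
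such that $i_z<\mu$, $s_z\in\Fn(\xi,\mu)$ and
$N(z,s_z)\subset U^\xi_{i_z}$.

Apply lemma \ref{lm:refl} with $Z=\kappa$, $x_z=y_z=z$, $t_z=s_z$ and
$w=x$. Its assumption holds by the inductive hypothesis, because
$\dom s_x\cap M\subset I\cap\xi$. Part (i) or part (ii) of the lemma,
according as $x\in C_0$ or $x\in C_1$, gives $z\in M$ with
$x\in N(z,s_z)\subset U^\xi_{i_z}$. Here $i_z\in\mu\cap M=b(x)$. So
\ref{tm:main}(4b) yields
$f_\xi(x)\in b(x)\cup\{g_\xi(x)\}=B\subset M$.
\end{proof}

By the claim, the map $x\mapsto\la f_\xi(x):\xi\in I\ra$ takes at most
$\cc$ values on $C_0$. Since $|C_0|=\kappa>\cc$, there is a one-to-one
sequence $u:\omega\to C_0$ such that
\begin{equation}\tag{$**$}
f_\xi(u(n))=f_\xi(u(0))\quad\text{for all }\xi\in I\text{ and }n<\omega.
\end{equation}
By $(\dag)$ we can pick $w\in C_1$ with $p(w)=u$. We show that
$\la u(0),w\ra\in W_n$ for every $n$.

Fix $n$. The sequence
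$$\la\la x_{n,y},y,s_{n,y},t_{n,y}\ra:y\in\kappa\ra$$
belongs to $M$. We have $x_{n,w}=u(n)\in C_0$ and $w\in C_1$, so by claim
\ref{cl:inM} we may apply lemma \ref{lm:refl} to this sequence and $w$. Let
$z$ be the index that it provides. Part (i), together with $(**)$, gives
$u(0)\in N(x_{n,z},s_{n,z})$. Part (ii) gives $w\in N(z,t_{n,z})$. Hence
$\la u(0),w\ra\in W_n$ by $(*)$.

Thus $\bigcap_nW_n\ne\emptyset$, and $X\times X$ is not a $\Delta$-space.
\end{proof}

Combining this with fact \ref{f:basic}(ii) and with the theorem of
\cite{KL1} quoted in the introduction, we get the following.

\begin{corollary}
Neither the Tychonoff $Q$-spaces nor the Tychonoff $\Delta$-spaces are
closed under finite products. There is a paracompact $T_2$ space $X$ such
that $C_p(X)$ is distinguished and $C_p(X\times X)$ is not.
\end{corollary}

\begin{remark}
A $\sigma$-discrete $Q$-space is a countable union of closed discrete
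subspaces, and then so is its square. Therefore the spaces of theorem
\ref{tm:square} are not $\sigma$-discrete. Reed \cite{Re} proved that under
$V=L$ every normal first countable $Q$-space is $\sigma$-discrete. So
``paracompact'' cannot be improved to ``metrizable'' in the theorem.
\end{remark}

The inequality $\kappa>\cc$ was used only to obtain $(**)$, but we do not
see how to avoid it.

\begin{problem}
Is there, in ZFC, a regular $Q$-space of cardinality at most $\cc$ whose
square is not a $\Delta$-space?
\end{problem}

\section{Applications to Lindel\"of spaces}

A Lindel\"of $Q$-space is hereditarily Lindel\"of, so it is
$\sigma$-discrete only if it is countable. Every $Q$-set is an uncountable
Lindel\"of $Q$-space, and Balogh's theorem provides a nontrivial
paracompact $Q$-space in ZFC. This leads to the question considered in
\cite{MS} and \cite[Problem 4.1]{IS}: {\em Is there, in ZFC, an uncountable
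regular Lindel\"of $Q$-space?}

Memarpanahi and Szeptycki \cite{MS} observed that a ZFC example would have
to be an $L$-space, and showed that Moore's $L$-space is not an example.
Ivanyos and Sz\'ekely \cite[Theorem 4.2]{IS} proved that a regular
Lindel\"of $Q$-space of weight at most $\cc$ has cardinality less than
$\cf(\cc)$. Under CH, then, any example has weight greater than $\cc$. We
know of no earlier example that is compatible with CH.

We shall get one from a simplified $(\oo,1)$-morass. Such morasses exist in
$L$, by Jensen's theorem and Velleman \cite{Ve}. We only need the following
properties of them, for which see \cite{Ve}. There are nonzero countable
ordinals $\theta_\alpha$ for $\alpha<\oo$, and we put
$\theta_{\oo}=\omega_2$. For $\alpha<\beta\le\oo$ there are sets
$\Phi_{\alpha\beta}$ of order preserving maps from $\theta_\alpha$ to
$\theta_\beta$ such that:
\begin{enumerate}[(M1)]
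\item $\Phi_{\alpha\beta}$ is countable if $\beta<\oo$;
\item if $\alpha<\beta<\gamma$ then every $\varphi\in\Phi_{\alpha\gamma}$
has the form $\psi\circ\chi$ with $\psi\in\Phi_{\beta\gamma}$ and
$\chi\in\Phi_{\alpha\beta}$;
\item any two points of $\omega_2$ lie in the range of a single member of
$\bigcup_{\alpha<\oo}\Phi_{\alpha\oo}$;
\item if $\varphi,\varphi'\in\Phi_{\alpha\beta}$ and
$\varphi(\nu)=\varphi'(\nu')$ then $\nu=\nu'$ and
$\varphi\restr\nu=\varphi'\restr\nu$.
\end{enumerate}

\begin{theorem}\label{tm:L}
If there is an HFC family of $2^{\oo}$ functions then there is a
zero-dimensional, $T_2$, hereditarily Lindel\"of $Q$-space of cardinality
$\oo$. Such a family exists in each of the following cases:
\begin{enumerate}[(i)]
\item $2^\omega=\oo$, $2^{\oo}=\omega_2$ and there is a simplified
$(\oo,1)$-morass; in particular, if $V=L$;
\item after adding $\lambda$ Cohen reals, where $\lambda=\lambda^{\oo}$ is
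infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply theorem \ref{tm:main} to the HFC family, with $\kappa=\oo$,
$\mu=\omega$ and an arbitrary $b$. By \ref{tm:main}(4) every $f_\xi$ has
countable range. So the resulting $Q$-space is hereditarily Lindel\"of by
lemma \ref{lm:hl}.

The constructions of the family are variants of known constructions of
HFC spaces, compare \cite{HJ} and \cite{J}. We give them in the form that
we need.

(i) First, every countable $A\subset\omega_2$ lies in the range of a single
member of some $\Phi_{\alpha\oo}$. Indeed, fix $\eta<\omega_2$ above $A$. By
(M3) and (M2) there is one $\alpha<\oo$ such that for each $\xi\in A$ some
member of $\Phi_{\alpha\oo}$ has both $\xi$ and $\eta$ in its range. By
(M4) all these ranges agree below $\eta$.

For $\beta<\oo$ define $\pi_\beta:\omega_2\to\theta_\beta$ as follows. If
$\xi=\psi(\nu)$ for some $\psi\in\Phi_{\beta\oo}$ then
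$\pi_\beta(\xi)=\nu$. This is unambiguous by (M4). If there is no such
$\psi$ then $\pi_\beta(\xi)=0$.

Using CH, list in a sequence of length $\oo$ all pairs
$\la\alpha,\la t_k:k<\omega\ra\ra$, where $\alpha<\oo$ and the functions
$t_k\in\Fn(\theta_\alpha,\omega)$ have pairwise disjoint domains. For each
$\beta<\oo$ choose $c_\beta:\theta_\beta\to\omega$ with the following
property: for each of the first $\beta$ pairs with $\alpha<\beta$, and for
each $\chi\in\Phi_{\alpha\beta}$, there is $k$ with
$t_k\subset c_\beta\circ\chi$. By (M1) these are countably many
requirements. Each can be met by extending any given finite part of
$c_\beta$, because the images of the sets $\dom t_k$ under $\chi$ are
pairwise disjoint. Now put
$$g_\xi(\beta)=c_\beta(\pi_\beta(\xi))\qquad(\xi<\omega_2,\ \beta<\oo).$$

Let $s_k\in\Fn(\omega_2,\omega)$, $k<\omega$, have pairwise disjoint
domains. Choose $\varphi\in\Phi_{\alpha\oo}$ whose range includes all these
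domains, and let $t_k=s_k\circ\varphi$. Take any $\beta>\alpha$ so large
that $\la\alpha,\la t_k:k<\omega\ra\ra$ is among the first $\beta$ pairs.
Write $\varphi=\psi\circ\chi$ with $\psi\in\Phi_{\beta\oo}$ and
$\chi\in\Phi_{\alpha\beta}$. Then $\pi_\beta\circ\varphi=\chi$. There is $k$
with $t_k\subset c_\beta\circ\chi$, and for $\nu\in\dom t_k$ we get
$$g_{\varphi(\nu)}(\beta)=c_\beta(\chi(\nu))=t_k(\nu)=s_k(\varphi(\nu)).$$
Hence $\beta\in\G[s_k]$. So $\G$ is an HFC family.

(ii) Force with $\Fn(\lambda\times\oo,\omega)$, let $c$ be the generic
function, and put $g_\xi(\beta)=c(\xi,\beta)$. In the extension
$2^{\oo}=\lambda$. By the ccc, any sequence $\la s_k:k<\omega\ra$ as in the
definition of an HFC family belongs to $V[c\restr(\lambda\times\delta)]$
for some $\delta<\oo$. For $\beta\ge\delta$ the function $c(\cdot,\beta)$
is $\Fn(\lambda,\omega)$-generic over that model, so it extends some $s_k$.
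\end{proof}

Next we show that some hypothesis is necessary in theorem \ref{tm:L}. No
separation axiom is involved, and the result covers $\Delta$-spaces too.
The proof begins with a standard isomorphism of names argument.

\begin{theorem}\label{tm:none}
Assume GCH, and let $P$ be the set of countable partial functions from
$\omega_3\times\oo$ to $\omega$, ordered by reverse inclusion. Then $P$
forces that CH holds and every hereditarily Lindel\"of $\Delta$-space is
countable.
\end{theorem}

\begin{proof}
The forcing $P$ is $\sigma$-closed and $\omega_2$-cc. So it adds no
countable sequences of ground model elements, and it preserves cardinals
and CH. Let $P_S$ be the set of conditions whose domain is contained in
$S\times\oo$. Let $c_\xi:\oo\to\omega$ be the $\xi$th generic function.

Suppose that the theorem fails. Passing to a subspace, we find $p_0\in P$
forcing that a certain topology on $\oo$ is hereditarily Lindel\"of and
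makes $\oo$ a $\Delta$-space. Use fact \ref{f:basic}(i) to choose, for each
$\xi<\omega_3$, a nice name for a subset of $\omega\times\oo$ whose
sections $F_{\xi,n}$ are forced by $p_0$ to satisfy
$$F_{\xi,n}\text{ is closed},\qquad\bigcup_{n<\omega}F_{\xi,n}=\oo,\qquad
c_\xi<n\text{ on }F_{\xi,n}.$$
This is a $P_{S_\xi}$-name for some $S_\xi\subset\omega_3$ of size $\oo$.
We may assume that $\xi\in S_\xi$ and $p_0\in P_{S_\xi}$.

Since $\omega_2^{\oo}=\omega_2$, there is $Z\subset\omega_3$ of size
$\omega_3$ such that $\{S_\xi:\xi\in Z\}$ is a $\Delta$-system, with root
$R$ say. Then $p_0\in P_R$. We may assume that $Z\cap R=\emptyset$ and that
the pairwise disjoint sets $T_\xi=S_\xi\setminus R$, $\xi\in Z$, have the
same cardinality. Fix a set $T$ of this cardinality disjoint from $R$, a
point $t\in T$, and bijections $T_\xi\to T$ that send $\xi$ to $t$.
Together with the identity of $R$, they turn the chosen names into nice
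$P_{R\cup T}$-names. As $|P_{R\cup T}|=\oo$, there are only $\omega_2$ such
names. So we may assume that all $\xi\in Z$ yield the same one.

Let $G\ni p_0$ be $P$-generic and $V_1=V[G\cap P_R]$. In $V_1$ the common
name gives $P_T$-names $\dot F_n$, $n<\omega$. For $\xi\in Z$ we have
$F_{\xi,n}=\dot F_n^{H_\xi}$, where $H_\xi\subset P_T$ is the copy of
$G\cap P_{T_\xi}$. Since $p_0\in G\cap P_R$, the forcing $P_T$ forces over
$V_1$ that $\bigcup_n\dot F_n=\oo$. Note that $P_T$ is still
$\sigma$-closed in $V_1$. Working in $V_1$, put
$$K_n(q)=\{x<\oo:\text{some }q'\le q\text{ forces }x\in\dot F_n\}$$
for $q\in P_T$ and $n<\omega$.

\begin{claim}\label{cl:dir}
There are $p\in P_T$ and $n<\omega$ such that $\bigcap_{q\in A}K_n(q)$ is
uncountable for every countable set $A$ of extensions of $p$.
\end{claim}

\begin{proof}
Otherwise, for all $p$ and $n$ choose a countable set $A(p,n)$ of
extensions of $p$ for which $C(p,n)=\bigcap_{q\in A(p,n)}K_n(q)$ is
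countable. Define countable sets of conditions by $L_0=\{\emptyset\}$ and
$L_{n+1}=\bigcup_{p\in L_n}A(p,n)$. Pick $x<\oo$ that lies in no $C(p,n)$
with $n<\omega$ and $p\in L_n$.

Starting from $q_0=\emptyset$, we can now choose $q_{n+1}\in A(q_n,n)$ with
$x\notin K_n(q_{n+1})$. This means that $q_{n+1}$ forces
$x\notin\dot F_n$. A lower bound of the decreasing sequence
$\la q_n:n<\omega\ra$ forces $x\notin\bigcup_n\dot F_n$, a contradiction.
\end{proof}

Fix such $p$ and $n$. In $V[G]$ let $J=\{\xi\in Z:p\in H_\xi\}$. The sets
$F_{\xi,n}$ are closed in a hereditarily Lindel\"of space, so there is a
countable $I\subset J$ such that
\begin{equation}\tag{$\ddag$}
\bigcap_{\xi\in I}F_{\xi,n}\subset F_{\eta,n}\quad\text{for all }\eta\in J.
\end{equation}
We have $I\in V_1$. Choose a condition $r\in G\cap P_{\omega_3\setminus R}$
that forces $I\subset J$ and $(\ddag)$ over $V_1$. Let $r_\xi\in P_T$ be
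the copy of $r\restr(T_\xi\times\oo)$. Extending $r$ within $G$, we may
assume that $r_\xi\le p$ for all $\xi\in I$.

By claim \ref{cl:dir} there is $x\in\bigcap_{\xi\in I}K_n(r_\xi)$ with
$\la t,x\ra\notin\dom p$. Take $\eta\in Z\setminus I$ such that $\dom r$
misses $T_\eta\times\oo$. We extend $r$ on pairwise disjoint sets of
coordinates. For each $\xi\in I$, we extend it on $T_\xi\times\oo$ so as to
force $x\in F_{\xi,n}$. On $T_\eta\times\oo$ we put the copy of
$p\cup\{\la\la t,x\ra,n\ra\}$. The result is countable, so it is a
condition. It forces $\eta\in J$ and $c_\eta(x)=n$, and hence
$x\notin F_{\eta,n}$. It also forces $x\in\bigcap_{\xi\in I}F_{\xi,n}$.
This contradicts the choice of $r$.
\end{proof}

Theorems \ref{tm:L} and \ref{tm:none}, together with fact \ref{f:basic},
answer the question quoted at the beginning of this section.

\begin{corollary}
If ZFC is consistent then the existence of an uncountable regular
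Lindel\"of $Q$-space is independent of ZFC$+$CH. The same holds for
uncountable regular hereditarily Lindel\"of $\Delta$-spaces.
\end{corollary}

In the model of theorem \ref{tm:none} we have $2^{\oo}=\omega_3$. To get
the same conclusion with $2^\omega=\oo$ and $2^{\oo}=\omega_2$, one needs
at least an inaccessible cardinal. This follows from theorem
\ref{tm:L}(i), since by a result of Devlin there is an $(\oo,1)$-morass
unless $\omega_2$ is inaccessible in $L$, see \cite{Ka}.

Larger cardinals do suffice. A proper $\sigma$-ideal $\mathcal I$ on $\oo$
that contains the singletons is {\em $\oo$-dense} if there are sets
$B_\alpha\notin\mathcal I$, $\alpha<\oo$, such that every set outside
$\mathcal I$ includes some $B_\alpha$ modulo $\mathcal I$. Woodin showed,
starting from a huge cardinal, that such an ideal is consistent with CH,
see \cite{Fo}. In that situation $2^{\oo}=\omega_2$ by \cite{JP}.

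\begin{theorem}\label{tm:dense}
If there is an $\oo$-dense ideal on $\oo$ then every hereditarily
Lindel\"of $\Delta$-space is countable.
\end{theorem}

\begin{proof}
Let $\mathcal I$ and the sets $B_\alpha$ be as above. Suppose that $X$ is a
hereditarily Lindel\"of $\Delta$-space with underlying set $\oo$. Put
$$K_\alpha=X\setminus\bigcup\{U:U\text{ is open and }
U\cap B_\alpha\in\mathcal I\}.$$
The union here equals a countable subunion, so
$B_\alpha\setminus K_\alpha\in\mathcal I$. In particular $K_\alpha$ is
uncountable. By recursion on $\alpha$ we can choose pairwise disjoint
countably infinite subsets of the sets $K_\alpha$. Hence there is
$h:X\to\omega$ that is unbounded on every $K_\alpha$.

Take closed sets $F_n$ for $h$ as in fact \ref{f:basic}(i). Some $F_n$ is
not in $\mathcal I$, so $B_\alpha\setminus F_n\in\mathcal I$ for some
$\alpha$. Since $X\setminus F_n$ is open, this implies
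$K_\alpha\subset F_n$. But $h$ is bounded on $F_n$, a contradiction.
\end{proof}

A Lindel\"of $\Delta$-space need not be hereditarily Lindel\"of, as the
one-point compactification of an uncountable discrete space shows. So
theorems \ref{tm:none} and \ref{tm:dense} do not decide the
$\Delta$-version of the problem, which is also considered in \cite{MS}.

\begin{problem}
Is there, in ZFC, a regular Lindel\"of $\Delta$-space that is not
$\sigma$-discrete?
\end{problem}

\end{document}
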